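\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}

\begin{document}

\title[Brill-Noether theory for blow-ups of $\P^2$]
{Pointed Brill-Noether theory and the quantum cohomology of blow-ups of $\P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Brill-Noether theorem decides in which degrees a general curve maps to
projective space. Gromov-Witten theory attaches numbers to the same problem
for an arbitrary target. It does not say whether these numbers count maps,
or whether any map exists.

Let $X$ be a nonsingular rational projective surface over $\C$ with canonical
class $K$. Let $\beta$ be a curve class, and let $2g-2+n>0$. Fix a general
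$n$-pointed curve $(C,x_1,\ldots,x_n)$ of genus $g$ and general points
$y_1,\ldots,y_n\in X$. The maps $\mu:C\to X$ of class $\beta$ with
$\mu(x_i)=y_i$ form a space of expected dimension
$$\chi=-K\cdot\beta+2-2g-2n.$$
If $\chi=0$, the morphism
$$\tau:\overline M_{g,n}(X,\beta)\to\overline M_{g,n}\times X^n$$
has a virtual degree $V_{g,n,\beta}$, the virtual Tevelev degree. The small
quantum cohomology ring determines it [Bu-P]:
\begin{equation}\label{tqft}
V_{g,n,\beta}=\operatorname{Coeff}
\big(\mathsf P^{*n}*\mathsf E^{*g},\,q^\beta\mathsf P\big).
\end{equation}
Here $\mathsf P$ is the point class, and $\mathsf E=\sum T_i*T_i^\vee$ for
dual bases $T_i$, $T_i^\vee$ of $H^*(X)$.

Let $X_r$ be the blow-up of $\P^2$ at $r$ very general points.
G\"ottsche and Pandharipande [G-P] computed the quantum cohomology of $X_r$
and showed that most of its genus 0 invariants count rational curves. In this
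paper the fixed domain problem on $X_r$ is studied for every $r$ and every
genus.

The first result decides existence in all cases. Write
$\beta=(d;a_1,\ldots,a_r)$ for the class of plane curves of degree $d$ with
multiplicities $a_i$. After Cremona transformations, $\beta$ may be assumed
{\em standard}:
$$a_1\ge\cdots\ge a_r\ge0,\qquad d\ge a_1+a_2+a_3,\qquad d>0.$$
We prove (Theorem \ref{exist}) that there is a map $\mu$ as above, birational
onto its image, if and only if
\begin{align}
3d-\textstyle\sum a_i&\ge 2g+2n-2,\tag{B1}\\
2(d-a_1)&\ge g+\max(n,3)-1,\tag{B2}\\
3d-\textstyle\sum\max(a_i-2,0)&\ge 2g+6.\tag{B3}
\end{align}
The only exception is the class $(4;2,2)$ in genus 2. No bound is placed on
the number of points or on the multiplicities.

The second result (Theorem \ref{enum}) shows that (\ref{tqft}) is the actual
number of such maps whenever $n\ge\max(2g+2,3g-2)$. The bound does not depend
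on $r$ or $\beta$, although $-K$ is not even pseudoeffective for $r\ge10$.
In this range the two theorems determine which coefficients of the quantum
product (\ref{tqft}) are nonzero.

The main tool is Proposition \ref{conic}. A fiber of a conic bundle is attached
to a rigid map and smoothed. This produces two parameters, and we show that
they can be spent exactly, either on a new point condition or on a new node of
the domain. Since no dimension is lost, the resulting induction gives sharp
inequalities.

For $r=n=0$, Theorem \ref{exist} is classical. Cela and Lian proved the
dimension part of the Brill-Noether theorem for arbitrary surfaces in [C-L2].
In [C-L3] they proved existence for the blow-up of projective space along a
linear space, which for surfaces is the case $r=1$, $n=0$. The enumerativity of
virtual Tevelev degrees was first studied by Lian and Pandharipande [L-P]. It
is proven in large degree for Del Pezzo surfaces in [C-L1]. Section
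\ref{enumsec} follows the approach of these two papers, with the results of
[G-P] in place of the Fano hypothesis. The question left open in [G-P], on the
multiplicities of rigid rational curves, is not settled here.

\section{Notation and background material}

\subsection{Classes}
Let $H,E_1,\ldots,E_r$ be the usual basis of $\operatorname{Pic}(X_r)$, so that
$(d;a_1,\ldots,a_r)=dH-\sum a_iE_i$. Points of multiplicity 0 are added or
dropped freely, and exponents denote repetition. Let $c(\beta)=-K\cdot\beta$,
and let
$$F=H-E_1,\qquad Q=2H-E_1-E_2,\qquad A_l=3H-E_1-\cdots-E_l .$$
A standard class is a sum of the {\em generators} $H,F,Q,A_3,A_4,\ldots$:
$$\beta=(d-a_1-a_2-a_3)H+(a_1-a_2)F+(a_2-a_3)Q+\sum_{l\ge3}(a_l-a_{l+1})A_l.$$
The number of generators $A_l$ in this sum is $a_3$. For standard $\beta$, put
$$k=d-a_1,\qquad \sigma=\sum\min(a_i,2),\qquad \varphi=4k-c(\beta).$$
The function $\varphi$ is additive. Its values on $H,F,Q,A_l$ are
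$1,-2,0,l-1$.

We write $\beta\sim\beta'$ if the two classes differ by quadratic Cremona
transformations and permutations of the points. A class is {\em semipositive}
if it meets every $(-1)$-curve nonnegatively. The generators are semipositive.
Conversely, a nonzero semipositive class is equivalent to a standard one: sort
the $a_i$ and lower $d$ by a quadratic transformation as long as
$d<a_1+a_2+a_3$.

\subsection{Deformations of maps}
A map from a nodal curve is called {\em birational} if it is injective on a
dense open set. Let $x=x_1+\cdots+x_n$. The triple $(g,n,\beta)$ is
{\em realized} if, for general $(C,x_1,\ldots,x_n)$ and general $y_i\in X_r$,
there is a birational map $\mu:C\to X_r$ of class $\beta$ with $\mu(x_i)=y_i$.
This property is invariant under $\sim$. A realized class contains moving
irreducible curves, so it is equivalent to a standard class.

Let $N$ be the normal sheaf of a birational map from a nonsingular curve to a
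surface, and let $\overline N=N/\text{torsion}$. We use the lemma of Arbarello
and Cornalba [A-C]: an irreducible family of pairwise nonisomorphic birational
maps has dimension at most $h^0(\overline N)$, computed at a general member.
The following consequence is essentially known, see [C-L2].

\begin{lem}\label{petri}
Let $S$ be any nonsingular projective surface, and fix a curve class. For
general $(C,x_1,\ldots,x_n)$ and general $y_i\in S$, every birational map
$\mu:C\to S$ in this class with $\mu(x_i)=y_i$ satisfies
$H^1(\mu^*T_S(-x))=0$.
\end{lem}
\begin{proof}
Let $Z$ be an irreducible family of pointed birational maps which dominates
$M_{g,n}\times S^n$. It suffices to prove the vanishing at a general point of
$Z$. Forgetting the markings gives $h^0(\overline N)\ge3g-3+2n>g$. Hence
$H^1(N)=0$, and the space of pointed maps is nonsingular of the expected
dimension at this point. By generic smoothness on $Z$, $d\tau$ is surjective.
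Its kernel $H^0(\mu^*T_S(-x))$ therefore has dimension $\chi$.
\end{proof}

Let $X$ be the blow-up of $\P^2$ at any $r$ distinct points. Let
$\mu:C\to X$ be a birational map of class $\beta$ from a connected, nodal,
$n$-pointed curve of arithmetic genus $g$. Consider the space of maps from the
fixed curve $C$ which agree with $\mu$ at the markings. We call $\mu$
{\em rigid} if it is an isolated point of this space.

\begin{lem}\label{smooth}
If $H^1(\mu^*T_X(-x))=0$, or if $\chi=0$ and $\mu$ is rigid, then $(g,n,\beta)$
is realized.
\end{lem}
\begin{proof}
Deform the pointed curve versally, and move the blown-up points and the points
$y_i$, over a nonsingular base $B$. Every component through $\mu$ of the
relative space of maps has dimension at least $\chi+\dim B$ [Ko, II.1.7]. The
fiber has dimension $\chi$ at $\mu$, so such a component dominates $B$.
Birationality is an open condition.
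\end{proof}

\subsection{Rational curves}
Let $N_\beta$ be the genus 0 invariant of $X_r$ with $c(\beta)-1$ point
insertions. The following facts are proven in sections 3--5 of [G-P]. For the
last one, see Lemma 4.8 there.
\begin{enumerate}
\item[(R1)] An irreducible rational curve on $X_r$ has $c\ge1$ and moves in a
family of dimension at most $c-1$.
\item[(R2)] $N_\beta$ is invariant under $\sim$, and $N_\beta=N_{(\beta,1)}$ if
$c(\beta)\ge2$.
\item[(R3)] If $N_\beta>0$, the irreducible rational curves of class $\beta$
through $c(\beta)-1$ general points form a finite nonempty set. They are
immersed if $c(\beta)\ge2$.
\item[(R4)] An irreducible rational curve with $c=1$ has no singular point on
any $E_i$. By Cremona symmetry, the same holds for the line $H-E_1-E_2$.
\end{enumerate}
We also need the Abramovich-Bertram formula [A-B], [V]. For general symplectic
4-manifolds it follows from the symplectic sum formula [I-P], see [B-P1] and
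[B-P2]. Let $\alpha\sim E_1-E_2$. This class is represented by a $(-2)$-sphere
on a K\"ahler deformation of $X_r$. For $c(\eta)\ge1$, the formula is
\begin{equation}\label{ab}
N_\eta=\sum_{j\ge0}\binom{\eta\cdot\alpha+2j}{j}N^\alpha_{\eta-j\alpha}.
\end{equation}
The numbers $N^\alpha_\gamma\ge0$ count irreducible rational curves for a
generic almost complex structure which makes the sphere holomorphic.

\begin{lem}\label{rat}
If $\beta$ is standard, $c(\beta)\ge1$, and $k\ge1$, then $N_\beta>0$.
\end{lem}
\begin{proof}
After sorting, $(\beta,1)$ is standard unless $d=a_1+a_2$. In that case
\begin{equation}\label{quadric}
(\beta,1)\sim(d-1;a_1-1,a_2-1),
\end{equation}
which is standard with the same $k$. The condition $k\ge1$ is lost only for
$\beta=H$, and $N_H=1$. By (R2), we may therefore assume $c(\beta)=1$ and
$a_r\ge1$. Then $r\ge8$.

If $b\ge1$, then $\binom{b+2j}{j+1}\ge\binom{b+2j}{j}$. So (\ref{ab}) gives
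$N_{\eta+\alpha}\ge N_\eta$ whenever $\eta\cdot\alpha\ge1$. We now argue as for
the weights of a Kac-Moody module [K, 11.2]. Let $\alpha_0=H-E_1-E_2-E_3$ and
$\alpha_i=E_i-E_{i+1}$ for $0<i<r$. Then $\beta=E_r+\sum m_i\alpha_i$ with
$$m_0=d,\quad m_1=d-a_1,\quad m_2=2d-a_1-a_2,\quad
m_i=3d-\sum_{j\le i}a_j\ \ (i\ge3).$$
All $m_i$ are positive. Choose a maximal class $\eta=E_r+\sum n_i\alpha_i$ with
$1\le n_i\le m_i$ and $N_\eta>0$. Such classes exist, since
$E_r+\sum\alpha_i=H-E_2-E_3$.

Suppose $J=\{i:n_i<m_i\}$ is nonempty, and let $\zeta=\sum_Jn_i\alpha_i$. For
$i\in J$ we have $\eta\cdot\alpha_i\le0\le\beta\cdot\alpha_i$. Hence
$(\beta-\eta)\cdot\zeta\ge0$. On the other hand,
$(\eta-\zeta)\cdot\alpha_i\ge0$ for all $i\in J$. This inequality is strict for
some $i\in J$, because the Dynkin diagram is connected and
$E_r\cdot\alpha_{r-1}=1$. So $\zeta\cdot\alpha_i\le0$ on $J$, with at least one
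strict inequality, and $(\beta-\eta)\cdot\zeta<0$. This contradiction shows
$\eta=\beta$.
\end{proof}

\section{Gluing constructions}

\begin{lem}\label{simple}
If $(g,n,(\beta,a))$ is realized, so is $(g,n,\beta)$. If $(g,n,\beta)$ is
realized and $\chi>0$, then $(g,n,(\beta,1))$ is realized.
\end{lem}
\begin{proof}
For the first claim, blow down. For the second, the maps form a family of
positive dimension by Lemma \ref{petri}. The pointed curve has finitely many
automorphisms, so the images move. A general point of $X_r$ is then a
nonsingular point of one of them.
\end{proof}

\begin{lem}\label{tails}
If $(g,n,\beta)$ is realized, so are the following triples:
\begin{enumerate}
\item[(i)] $(g,n,\beta+\gamma)$, for $\gamma\in\{H,F,Q\}$ with
$\beta\cdot\gamma>0$,
\item[(ii)] $(g+j,n+2-j,\beta+Q)$, for $0\le j\le2$ and $j<\beta\cdot Q$,
\item[(iii)] $(g+j,n+3-j,\beta+2H)$, for $0\le j\le3$ and $j<2d$,
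\item[(iv)] $(g+1,n,\beta+\gamma)$, if $(1,1,\gamma)$ is realized.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu:C\to X_r$ be a solution for general data. In (i)--(iii), attach a
general curve $\Gamma$ of the added class. Use one point of
$\Gamma\cap\mu(C)$ in (i), and $j+1$ points in (ii) and (iii). Place the new
markings on $\Gamma$. The bundle $T_{X_r}|_\Gamma$ is globally generated in
(i), is $\O(2)^2$ in (ii), and is $\O(3)^2$ in (iii). In (iv), attach a solution
$\Gamma$ for $(1,1,\gamma)$ at a general point of $\mu(C)$, which is a general
point of $X_r$. In each case the tangent bundle on $\Gamma$, twisted down by
the nodes and new markings, has no $H^1$. Lemmas \ref{petri} and \ref{smooth}
conclude the proof.
\end{proof}

\begin{prop}\label{conic}
Let $(g,n,\beta)$ be realized with $\chi=0$, and let $k=\beta\cdot F$. The
class $\beta$ need not be standard.
\begin{enumerate}
\item[(i)] If $2k\ge g+n$, then $(g,n+1,\beta+F)$ is realized.
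\item[(ii)] If $g\ge1$ and $2k\ge g+\max(n,3)$, then $(g+1,n,\beta+F)$ is
realized.
\end{enumerate}
\end{prop}
\begin{proof}
Let $X=X_r$, and let $\pi:X\to\P^1$ be the conic bundle $|F|$. Let $\mu$ be a
solution for general data. By Lemma \ref{petri}, $W=\mu^*T_X(-x)$ has no
cohomology. The curve $\mu(C)$ contains no critical point of $\pi$. Otherwise
$\mu$ would lift, with $\chi<0$, to the blow-up of that point, contrary to the
same Lemma. Let $f=\pi\mu$ and $M=f^*\O(1)$. Then $d\pi$ gives an exact sequence
$$0\to L\to W\to M^2(-x)\to0 .$$
Hence $H^1(M^2(-x))=0$, and $U=H^0(M^2(-x))\cong H^1(L)$ has dimension
$2k+1-g-n>0$.

For general $z\in C$, let $F_z$ be the fiber of $\pi$ through $\mu(z)$. Let
$Z_z\subset C\times X$ be the union of the graph of $\mu$ and
$\{z\}\times F_z$. The normal bundle of such a comb is computed as in [G-H-S].
After twisting by $-x$, it restricts to $\O\oplus\O(1)$ on $F_z$. On $C$ it
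restricts to the bundle $W^+\supset W$ with
$$0\to L(z)\to W^+\to M^2(-x)\to0 .$$
Since $W^+/W$ has length 1, $H^1(W^+)=0$, and $H^0(W^+)$ is spanned by one
section $v_z$. This section has a pole at $z$.

It follows that the Hilbert scheme of curves in $C\times X$ through the points
$(x_i,y_i)$ is nonsingular of dimension 2 at $Z_z$. Let $\mathcal H$ be the
component containing the curves $Z_z$. Near one of them, $\mathcal H$ has
coordinates $(z,s)$, where $s=0$ defines the combs and $\partial_s$ restricts
to $v_z$ on $C$. A point $h$ with $s\ne0$ is the graph of a birational map
$\mu_h$ of class $\beta+F$. Since $\pi$ contracts $F_z$, the maps
$f_h=\pi\mu_h$ extend holomorphically across $s=0$. In a local coordinate on
$\P^1$,
\begin{equation}\label{first}
f_h=f+s\,u_z+O(s^2),
\end{equation}
where $u_z=d\pi(v_z)\in U$.

The section $u_z$ spans the kernel of $U\cong H^1(L)\to H^1(L(z))$. By Serre
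duality, this kernel is spanned by evaluation at $z$ on
$H^0(\omega_C\otimes L^{-1})$. So $u_z\ne0$ for general $z$. Moreover, {\em the
sections $u_z$ span $U$ as $z$ runs through any infinite set.}

We prove (i). The universal curve over $\mathcal H$ is an irreducible threefold.
Its image in $C\times X$ contains the surface $\{(z,y):\pi(y)=f(z)\}$. By
(\ref{first}), the image is not equal to this surface, so it is all of
$C\times X$. A general point $(x_{n+1},y_{n+1})$ then lies on the graph of some
$\mu_h$.

We prove (ii). Let $U_0\subset H^0(M^2)$ be the image of
$H^0(\O_{\P^1}(1))\otimes H^0(M)$. By the base point free pencil trick,
$\dim U_0=2h^0(M)-1$, while $h^0(M^2)=2k+1-g$. Equality would give $h^1(M)=g/2$
and $h^0(M)=k+1-g/2>2$. Then $h^0(M)h^1(M)>g$, which is impossible on a general
curve. So $U_0$ is a proper subspace.

Keep $\mu$ fixed and move the $x_i$ to general points of $C$, with
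$y_i=\mu(x_i)$. The bundle $W$ still has no cohomology. The pairs $(x,u)$ with
$0\ne u\in H^0(M^2(-x))$ form a variety of dimension $h^0(M^2)$, and its
projection to $H^0(M^2)$ has finite fibers. So we may assume
$U\not\subset U_0$. Then $u_z\notin U_0$ for general $z$.

View $u_z$ as a section of $f^*T_{\P^1}$. Suppose it is constant on the fiber
of $f$ through $z$. Subtracting a pulled back vector field gives a section
which vanishes on this fiber, so $u_z\in U_0$. Therefore, for general $z$, there
is a point $z'$ with
$$f(z')=f(z),\qquad u_z(z')\ne u_z(z).$$
The map $Z_z\to X$ has a transverse double point at $\mu(z')$, with one branch
on $F_z$ and one on $C$. It persists for $h$ near $Z_z$. Let $w(h),w'(h)\in C$
be the projections of its two preimages. For $s=0$ we have $(w,w')=(z,z')$.
Since $f_h(w)=f_h(w')$, equation (\ref{first}) gives
$$f(w)-f(w')=s\,\big(u_z(z')-u_z(z)\big)+O(s^2).$$
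So $h\mapsto(w,w')$ is a local isomorphism from $\mathcal H$ to $C\times C$. For
small $s\ne0$, the map which $\mu_h$ induces on the nodal curve $C/(w=w')$ is
therefore rigid. Lemma \ref{smooth} applies.
\end{proof}

\section{Existence}

\subsection{Results}

\begin{thm}\label{exist}
Let $2g-2+n>0$, and let $\beta=(d;a_1,\ldots,a_r)$ be standard. Then
$(g,n,\beta)$ is realized if and only if {\rm(B1)}, {\rm(B2)}, {\rm(B3)} hold
and $(g,\beta)\ne(2,2Q)$.
\end{thm}

When the triple is realized, the birational solutions form a nonsingular
variety of pure dimension $\chi$, by Lemma \ref{petri}.

A triple which satisfies the conditions of the Theorem and has $\chi=0$ is
called {\em admissible}. For $\chi=0$, the number $\varphi$ is even, and (B2)
and (B3) read
\begin{equation}\label{adm}
\varphi\ge\max(6-2n,0),\qquad\sigma\ge8-2n.
\end{equation}

\begin{lem}\label{reduce}
The conditions of Theorem \ref{exist} are necessary. They are sufficient if
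every admissible triple is realized.
\end{lem}
\begin{proof}
Let $\mu$ be a solution for general data. Lemma \ref{petri} gives $\chi\ge0$,
which is (B1). In particular, $\mu(C)$ is not a line and $k>0$. Let
$M=\mu^*\O(F)$. The map $\mu^*T_{X_r}\to M^2$ is nonzero, so $H^1(M^2(-x))=0$.
Thus $h^0(M^2)=2k+1-g$ is at least $n$. It is also at least 3, and (B2) follows.

Consider the vector fields on $\P^2$ which vanish at the blown-up points with
$a_i\ge2$ and are tangent to the curve at those with $a_i=1$. They form a space
of dimension at least $8-\sigma$. This space injects into $H^0(\mu^*T_{X_r})$,
since the curve is not a line. So $c(\beta)+2-2g\ge8-\sigma$, which is (B3).
Finally, $2Q$ has arithmetic genus 1.

Now suppose the conditions hold and $\chi>0$. By Lemma \ref{simple}, it is
enough to check them for the standard form of $(\beta,1)$. If $d>a_1+a_2$, only
(B2) for $\beta=dH$ is in question. For $n\le3$, it follows from $3d\ge2g+6$.
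For $n\ge4$, we have $d\ge3$ and $4(d-1)\ge3d-1\ge2(g+n-1)$.

If $d=a_1+a_2$, use (\ref{quadric}). Here $k=a_2$ is unchanged, and only (B3) is
in question. If $a_2\ge3$, the new left side is $2d+3\ge4k+3>2g+6$. If $a_2=2$,
then $g\le2$. The left side is then at least 12, except for $\beta=2Q$, where it
is 9 and $g\le1$. If $a_2=1$, then $g=0$ and $a_1\ge2$, and the left side is at
least 6.
\end{proof}

\subsection{Plane curves with nodes}
Let $\ell_{ij}$ denote the $(-1)$-curve $H-E_i-E_j$.

\begin{lem}\label{sextic}
The triples $(10-j,0,2A_j)$ for $4\le j\le8$, and $(9-j,1,2A_j)$ for
$4\le j\le6$, are realized.
\end{lem}
\begin{proof}
We exhibit rigid maps to the general Del Pezzo surface $X_j$, on which
$2A_j=-2K$. For $j\le7$, the system $|-2K|$ contains a nodal union of distinct
$(-1)$-curves:
\begin{enumerate}
\item[$j=4$:] all ten $(-1)$-curves,
\item[$j=5$:] $E_1,\ell_{12},\ell_{15},\ell_{34}$ and
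$E_2,\ell_{23},\ell_{25},\ell_{14}$,
\item[$j=6$:] $\ell_{12},\ell_{23},\ell_{34},\ell_{45},\ell_{56},\ell_{16}$,
\item[$j=7$:] the preimage of two bitangents of the branch quartic of $|-K|$.
\end{enumerate}
Each component has three nodes and does not move, so the inclusion is rigid. For
$j=8$, take two general members of the pencil $|-K|$, meeting at its base point.
The inclusion is rigid because the pencil is not isotrivial.

For $n=1$, use the following nodal members of $|-2K|$. In each case the
components listed last are general members of conic bundles.
\begin{enumerate}
\item[$j=4$:] $E_4,\ell_{14},\ell_{24},\ell_{34}$ and $H-E_1,\ H-E_2,\ H-E_3$,
\item[$j=5$:] $E_1,\ell_{12},\ell_{15},\ell_{34}$ and $F,\ A_5-F$,
\item[$j=6$:] $\ell_{12},\ell_{34}$ and $A_6-\ell_{12},\ A_6-\ell_{34}$.
\end{enumerate}
The conics form a cycle, and each meets the $(-1)$-curves in two points.
Separate one node of this cycle and mark a general point on one conic. The image
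of the marking fixes that conic. With the two points on the $(-1)$-curves, it
also fixes the parametrization. This fixes a point of each adjacent conic, and
so on along the chain. All nodes are now fixed, and the map is rigid.
\end{proof}

\begin{lem}\label{plane}
Theorem \ref{exist} holds for $\beta=(d;2^t,1^u)$ with $t+n\le4$.
\end{lem}
\begin{proof}
By Lemma \ref{simple}, it suffices to realize $(g,n,(d;2^t))$. Since
$3d\ge2g+6$, the general curve has a nodal plane model of degree $d$, see [S].
The model has $\nu=\binom{d-1}{2}-g$ nodes. If $t$ of them are in general linear
position, a projective transformation carries these nodes and the $n$ markings
to prescribed general points.

If $d\le5$, then $t\le2$, and the conditions of the Theorem give $\nu\ge t$. Let
$d\ge6$. Then $\nu\ge(d-2)(d-4)/2$, and at most $d/2$ nodes are collinear. So
three nodes are in general position. Unless $d=g=6$, every line misses at least
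two nodes, and then four nodes are in general position. The remaining triple
$(6,0,2A_4)$ is in Lemma \ref{sextic}.
\end{proof}

\subsection{The initial cases}

\begin{lem}\label{init}
Admissible triples with $(g,n)=(0,3)$ or $(1,1)$ are realized.
\end{lem}
\begin{proof}
The first case follows from Lemma \ref{rat} and (R3). In the second case
$c(\beta)=2$. The rational curves of class $\beta$ through a general point form
a finite nonempty set, and they are immersed. Every generator meets $\beta$
positively, so the arithmetic genus $\beta^2/2$ is positive. Such a curve
therefore has a point with two branches. Glue the two preimages of this point,
and mark the preimage of the general point. The resulting map is rigid.
\end{proof}

The next proof uses rigid rational curves. They are not known to be immersed,
and we do not assume that they are.

\begin{lem}\label{two}
Admissible triples with $(g,n)=(2,0)$ are realized.
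\end{lem}
\begin{proof}
Here $c(\beta)=2$ and $\sigma\ge8$, so $a_3\ge1$. Write
$\beta=P+A_{l_1}+\cdots+A_{l_m}$, where $m=a_3$, $l_1\le\cdots\le l_m$, and $P$
is a sum of copies of $H$, $F$, $Q$.

Suppose $m=1$. Then $P\ne0$, since $\sigma(A_7)=7$. The classes $A_2+H$,
$A_2+F$, $A_2+Q$ are realized in genus 2 by Lemma \ref{plane}. Lemma
\ref{tails}(i) gives $A_2+P$, and Lemma \ref{simple} gives $\beta$.

Suppose $m\ge2$. By Lemma \ref{sextic}, we may assume $\beta\ne2A_8$. Let
$e=\ell_{12}$. We claim that $\beta-e$ is semipositive. If $P\ne0$, this follows
from one of the equations
$$H+A_l-e=A_l+E_1+E_2,\qquad F+A_l-e=A_l+E_2,\qquad Q-e=H.$$
If $P=0$, then either $l_1\le7$, or $l_1=l_2=8$ and $m\ge3$. Accordingly,
$A_{l_1}-e$ or $2A_8-e$ is nef or is a $(-1)$-curve $e'$ with $H\cdot e'>0$. At
least one generator $A_l$ remains. Since $A_l\cdot e'\ge1$, the class $A_l+e'$
is semipositive. The claim follows.

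By Lemma \ref{rat}, there is an irreducible rational curve $\Gamma$ of class
$\beta-e$. It has $c=1$ and does not move. It is not a $(-1)$-curve, so it has a
singular point $w$. By (R4), $\Gamma$ is nonsingular along $e$. Also
$$\Gamma\cdot e=d-a_1-a_2+1\ge3.$$
If $\Gamma\cap e$ contains three distinct points, glue $e$ to the normalization
of $\Gamma$ at three of them. This gives a rigid map of genus 2.

Otherwise $\Gamma$ is tangent to $e$ at some point $z$. Glue only at $z$, to
obtain a stable map $\mu_0$ of genus 0. Its deformation space has positive
dimension and contains no other map with reducible domain. So $\mu_0$ deforms to
birational maps $\mu_t:\P^1\to X_r$ with moving images. By [A-C], $\mu_t$ is an
immersion with trivial normal bundle for small $t\ne0$.

Let $Y_t$ be the image of $\mu_t$. The limit $Y_0=\Gamma\cup e$ is reduced, so
the cokernels of $\O_{Y_t}\to\mu_{t*}\O$ form a flat family. At $t=0$ the
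cokernel is nonzero at $w$, and also at the point of tangency $z$. Hence $Y_t$
is singular near $w$ and near $z$. As $\mu_t$ is an immersion, there are points
$b_1\ne b_1'$ with a common image near $w$, and points $b_2\ne b_2'$ with a
common image near $z$. After a base change they depend holomorphically on $t$.

Contract the component $e$ of the central domain. As $t\to0$, the points
$b_2,b_2'$ then have a common limit, different from the limits of $b_1,b_1'$. So
the nonzero cross ratio
$$\frac{(b_1-b_1')(b_2-b_2')}{(b_1-b_2)(b_1'-b_2')}$$
tends to 0, and it is not constant. Up to reparametrization, $t$ is the only
modulus of $\mu_t$. For general $t$, the map obtained by gluing $b_1$ to $b_1'$
and $b_2$ to $b_2'$ is therefore rigid.
\end{proof}

\begin{lem}\label{sporadic}
The triples $(4,3,3Q)$ and $(4,0,3A_7)$ are realized. So are all triples with
$g+n=3$ and $\beta\in\{2A_7,\ A_7+2A_8,\ 4A_8\}$.
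\end{lem}
\begin{proof}
A general canonical curve of genus 4 lies on a nonsingular quadric. The
automorphisms of the quadric act transitively on general triples of points. This
gives $(4,3,3Q)$.

By Lemma \ref{init}, $(1,1,A_7)$ and $(1,1,2A_8)$ are realized. Lemmas
\ref{tails}(iv) and \ref{sextic} then give $(4,0,3A_7)$ and all the cases with
$(g,n)=(3,0)$ or $(2,1)$. The case $(0,3)$ is in Lemma \ref{init}.

Let $(g,n)=(1,2)$. The class $\beta-F$ is equivalent to $F$ or $A_7$. Take one
of the finitely many rational curves of this class through $y_1$, and the member
of $|F|$ through $y_2$. Glue them at two of their intersection points. This map
is rigid.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}
By Lemma \ref{reduce}, we must realize every admissible triple $(g,n,\beta)$. We
use induction on $g+n$, and assume that none of Lemmas
\ref{sextic}--\ref{sporadic} applies. Let
$$(g',n')=\begin{cases}(g-1,n)&\text{if }g\ge2,\\
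(g,n-1)&\text{if }g\le1.\end{cases}$$
Then $2g'-2+n'>0$. Since $(\beta-F)\cdot F=k$, condition (B2) supplies the
hypothesis of Proposition \ref{conic}. So it is enough to show that
$(g',n',\beta')$ is admissible, where $\beta'$ is the standard form of
$\beta-F$. Where this fails, Lemma \ref{tails} is used instead. There are three
cases.

\medskip\noindent
{\em Case 1: $\beta=dH$.} Lemma \ref{plane} does not apply, so $n\ge5$. Then
$d\ge4$ and $g+n\ge7$. Let $j=\min(g,3)$. The triple $(g-j,n-3+j,(d-2)H)$ has at
least four markings and is admissible. Apply Lemma \ref{tails}(iii).

\medskip\noindent
{\em Case 2: $a_1>0$ and $3a_4<d$.} Here $\beta'$ is obtained from $\beta-F$ by
sorting the multiplicities. Its invariants are $(k',\varphi')=(k,\varphi+2)$ if
$a_1>a_2$, and $(k-1,\varphi-2)$ if $a_1=a_2$.

For $g=1$ and $n\le3$, condition (B2) for $\beta'$ says $k'\ge2$. It can fail
only if $a_1=a_2$ and $k=2$. Since $c(\beta)\le6$, this forces $\beta=(3;1^u)$,
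which is covered by Lemma \ref{plane}. For all other $(g,n)$, (\ref{adm}) shows
that (B2) holds for $\beta'$ unless
\begin{equation}\label{tight}
a_1=a_2,\qquad \varphi=d-2a_1+\sum_{i\ge3}a_i=\max(6-2n,0).
\end{equation}

Assume first that (B2) holds for $\beta'$. We check (B3). Let $g\ge2$. If
$a_1\ge3$, then $\sigma$ is unchanged. If $a_1\le2$, then $\sigma$ drops by 1.
But then $\sigma\ge10-2n$, since Lemma \ref{plane} does not apply.

Let $g\le1$. By (B1) and (B2), $\beta'$ has degree $d'\ge2$. The left side of
(B3) for $\beta'$ is $c(\beta')+\sigma(\beta')$. It is at least 8 if $a_3'\ge2$,
and at least $2d'+2$ otherwise. So (B3) can fail only for $g=1$ and $\beta'=2H$.
Then $\beta=(3;1)$ and $n=4$, which is covered by Lemma \ref{plane}.

Finally, $(g',\beta')=(2,2Q)$ would force $(g,\beta)=(3,(5;3,2))$, contrary to
(B2). So $(g',n',\beta')$ is admissible.

Assume next that (\ref{tight}) holds with $n\ge3$. Then $\beta=kQ$ with $k\ge2$,
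and $g+n=2k+1$. Let $j=\min(g,2)$. The triple $(g-j,n-2+j,(k-1)Q)$ has at least
three markings. It is admissible, because $(4,3,3Q)$ is covered by Lemma
\ref{sporadic}. Also $j<2k-2$, since $(g,\beta)\ne(2,2Q)$. Apply Lemma
\ref{tails}(ii).

Assume last that (\ref{tight}) holds with $n\le2$, so that $g\ge2$. Suppose
$\beta=(d;2^t,1^u)$. If $t\ge3$, then $d-2a_1\ge2$, and (\ref{tight}) gives
$t+n\le4$. This also holds if $t\le2$, so Lemma \ref{plane} would apply. Hence
$a_1\ge3$. By (\ref{adm}), $\sum_{i\ge3}a_i\ge4-2n$, and therefore
$a_3\le d-2a_1\le2$. It follows that $\beta-Q$ is standard, with the same
$\varphi$ and $\sigma$. Since $g=2k-2\ge4$, the triple $(g-2,n,\beta-Q)$ is
admissible. Apply Lemma \ref{tails}(ii) with $j=2$.

\medskip\noindent
{\em Case 3: $3a_4=d$.} Now $\beta=A_{l_1}+\cdots+A_{l_m}$ with
$4\le l_1\le\cdots\le l_m$, and $c(\beta)=\sum(9-l_i)$ is even and at least 4.
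Lemma \ref{plane} covers $m=1$, so $m\ge2$. The sum begins with one of the
classes $B$ in the following table.
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
B&A_4&A_5&A_6&2A_7&A_7+2A_8&4A_8\\ \hline
B-F\sim&H&F&E_6&F&A_7&F\\ \hline
\end{array}$$
Each equivalence uses only points which occur in $B$, so it fixes the remaining
generators of $\beta$. In the column $B=A_6$, sorting turns
$E_6+A_{l_2}+\cdots+A_{l_m}$ into a sum of $m-1$ generators $A_l$ with $l\ge5$.
In the other columns the result is already standard. This determines $\beta'$.

If $\beta'$ contains two generators $A_l$, or if $\beta'=F+A_9$, then
$\varphi(\beta')\ge6$ and $\sigma(\beta')\ge8$. So $(g',n',\beta')$ is
admissible. In the remaining cases, either $m=2$, or $\beta$ is one of $3A_7$,
$A_7+2A_8$, $4A_8$. The last two classes are covered by Lemma \ref{sporadic}, as
is $3A_7$ with $n=0$. For $3A_7$ with $n\ge1$, we have $n'\ge1$ and
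$\beta'=F+A_7$. This class has $\varphi=4$ and $\sigma=8$, so the triple is
admissible.

Let $m=2$ and $j=(l_1+l_2)/2$, so that $4\le j\le7$. By Lemma \ref{simple}, a
point of multiplicity 2 can be exchanged for two points of multiplicity 1. We may
therefore assume $\beta=2A_j$. Lemmas \ref{sextic} and \ref{sporadic} leave only
$j\le6$ and $n\ge2$. Since $g+n\ge4$, we have $n'\ge2$. The class $\beta'$ is
$H+A_4$, $F+A_5$, or $A_5$. Each has $\varphi\ge2$ and $\sigma\ge4$, so
$(g',n',\beta')$ is admissible. This completes the induction. \qed

\section{Enumerativity}\label{enumsec}

\subsection{Results}

\begin{thm}\label{enum}
Let $n\ge\max(3,2g+2,3g-2)$, and let $\beta$ be any class on $X_r$ with
$\chi=0$. The general fiber of $\tau$ is finite and reduced, and consists of
birational maps with nonsingular domain. The number of these maps is the
coefficient $V_{g,n,\beta}$ of {\rm(\ref{tqft})}.
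\end{thm}

In this range (B3) is automatic by (\ref{adm}): if $n=3$, then $c(\beta)=4$,
which forces $\sigma\ge2$. Theorem \ref{exist} now yields the following.

\begin{cor}
Under the hypotheses of Theorem \ref{enum}, the coefficient of
$q^\beta\mathsf P$ in $\mathsf P^{*n}*\mathsf E^{*g}$ is nonnegative. It is
positive if and only if $\beta$ is Cremona equivalent to a standard class with
$2(d-a_1)\ge g+n-1$.
\end{cor}

\subsection{Proof of Theorem \ref{enum}}
The domain of a stable map in the general fiber consists of $C$ and some
rational trees. Each tree carries at most one marking. By stability and (R1),
each tree has $c\ge1$. A tree with a marking passes through a general point, so
it has $c\ge2$. If it has $c=2$, its image is irreducible.

Let $n_0$ be the number of markings on $C$. Let $n_2$ and $n_3$ be the numbers
of markings on trees with $c=2$ and with $c\ge3$. Let $\mu$ be the restriction
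of the map to $C$, and let $c_0=c(\mu_*[C])$. Adding the anticanonical degrees
gives
\begin{equation}\label{deg}
c_0\le2g-2+2n_0-n_3,
\end{equation}
with strict inequality if some tree has no marking.

Fix the pointed curve and the combinatorial type. As the $y_i$ vary, the maps
$\mu$ may be taken in an irreducible family $\mathcal W$. Only finitely many
irreducible rational curves of a given class with $c=2$ pass through any given
point of $X_r$. Indeed, their transforms on the blow-up of that point have
$c\le1$ and cannot move. So the tuples $(y_i)$ obtained from $\mathcal W$ depend
on at most $\dim\mathcal W+n_2+2n_3$ parameters. Hence
$\dim\mathcal W\ge2n_0+n_2$. Define the excess
$$\varepsilon=\dim\mathcal W-(c_0+2-2g).$$
By (\ref{deg}), $\varepsilon\ge n_2+n_3$, and $\varepsilon>0$ if there is any
tree. We show that $\mu$ is birational and that $\varepsilon\le0$.

If $\mu$ is constant, then $n_0\le1$ and $\varepsilon\le2g$. So $n\le2g+1$,
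which is excluded.

Otherwise let $\mu$ have degree $m$ onto its image $\Gamma$, and let
$c'=c(\Gamma)$. Suppose $\Gamma$ is rational. The maps $C\to\P^1$ of degree $m$
depend on at most $2m+1-g$ parameters, by the Brill-Noether theorem. With (R1),
this gives
$$n_0\le c'-1,\qquad \varepsilon\le g-(m-1)(c'-2).$$
If $c'=1$, then $n_0=0$, and $m\le2g-2$ by (\ref{deg}). So
$n\le\varepsilon\le3g-3$, which is excluded. If $c'\ge2$ and $m\ge2$, then
$n\le n_0+\varepsilon\le g+1$, which is also excluded. Hence $m=1$, $g=0$, and
$\varepsilon\le0$.

Suppose $\Gamma$ is not rational. A general curve of genus $g\ge2$ is not a
cover of degree $m\ge2$ of a curve of positive genus. So for $g\ge2$ the map
$\mu$ is birational, and $\varepsilon\le0$ by Lemma \ref{petri}. For $g=1$, the
curve $\Gamma$ moves with the modulus of $C$. By [A-C], $c'\ge0$, and $\Gamma$
moves in at most $\max(c',1)$ parameters. Fixing the modulus removes one
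parameter and the translations of $C$ restore one. So
$\dim\mathcal W\le\max(c',1)$. If $c'=0$, then $n_0=0$ and
$n\le\varepsilon\le1$, which is excluded. Otherwise
$0\le\varepsilon\le(1-m)c'$, so $m=1$ and $\varepsilon=0$.

Every map in the general fiber is thus birational with domain $C$. By Lemma
\ref{petri}, $\mu^*T_{X_r}(-x)$ has no cohomology. At these points the moduli
space is unobstructed and $\tau$ is \'etale. Each of them contributes 1 to the
virtual degree. \qed

\section{Examples}

\subsection{The three inequalities}
Let $n=0$. The table lists the arithmetic genus of three classes and the largest
genus allowed by each inequality.
$$\begin{array}{|l|c|c|c|c|}\hline
\beta&\text{arithmetic genus}&\text{(B1)}&\text{(B2)}&\text{(B3)}\\ \hline
(17;5,4^{10})&50&\mathbf 4&22&11\\
(7;4)&9&9&\mathbf 4&6\\
(9;3^3)&19&10&10&\mathbf 9\\ \hline
\end{array}$$
By Theorem \ref{exist}, the bold entry is the largest genus in which the general
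curve has a model of class $\beta$. In particular, no inequality follows from
the other two.

\subsection{The bound on $n$}
The bound in Theorem \ref{enum} cannot be lowered uniformly in $\beta$. Let
$g\ge1$, $n=2g+1$, and $\beta=2gH$. The general fiber of $\tau$ contains the map
which contracts $C$ to $y_1$ and joins $y_1$ to the other $y_i$ by lines. Let
$g\ge2$, $n=3g-3$, and $\beta=(2g-2)E_1+nF$. The general fiber contains maps for
which $C$ covers $E_1$ with degree $2g-2$, and the member of $|F|$ through $y_i$
is attached at $x_i$.

The proofs of Lemma \ref{petri} and Theorem \ref{enum} use the freedom to vary
the pointed domain and the points $y_i$. A rigid rational curve has no such
freedom. Whether it always contributes 1 to $N_\beta$, as asked in [G-P], remains
open.

\end{document}
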